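\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rplus}{\mathbb{R}_{+}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\B}{\mathcal{B}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\title[A universal extremal function in BMO]{A Universal Extremal Function for the John--Nirenberg Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\BMO$ on an interval carry its classical seminorm, the supremum of the $L^1$ mean oscillations. Korenovskii and Lerner found the best constants in the weak form of the John--Nirenberg inequality, while those in its exponential and $L^p$ forms remained unknown. We construct an explicit function $\varphi$ of seminorm one such that
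\[
\frac1{|I|}\int_I\Phi(f-f_I)\leq\int_0^1\Phi(\varphi)
\]
for every convex $\Phi$ and every $f$ with $\|f\|_{\BMO(I)}\leq1$. This determines all these constants at once, on an interval and on the line. We obtain the same result for the Gurov--Reshetnyak classes. We also prove the sharp reverse inequality in $\BMO$, on nonincreasing functions, for every positive Hausdorff operator.
\end{abstract}

\maketitle

\section{Introduction}

For a real function $f$ and a bounded interval $J$, write
\[
f_J=\frac1{|J|}\int_Jf,\qquad \Omega(f;J)=\frac1{|J|}\int_J|f-f_J|,\qquad \|f\|_{\BMO(I)}=\sup_{J\subset I}\Omega(f;J).
\]
This is the seminorm introduced by John and Nirenberg \cite{JN}. Replacing the $L^1$ mean by the $L^p$ mean gives an equivalent seminorm $\|f\|_{\BMO_p(I)}$. For $p=2$, the Bellman function method has produced the sharp exponential, $L^p$ and weak-type forms of the John--Nirenberg inequality \cite{SV1,SV2,VV}, and a theory for general integral functionals \cite{ISVZ}. It uses the fact that the quadratic oscillation is a function of two averages, which is not true of $\Omega$.

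Less is known for the classical seminorm. Using the rearrangement theorem of Klemes \cite{Klemes}, Korenovskii \cite{K90} proved that the best exponent in the weak form is $2/e$. Lerner \cite{Lerner} showed that the best constant in front of this exponential is $\frac12e^{4/e}$. For the integral form, that is, for
\[
C(\varepsilon)=\sup\Big\{\frac1{|I|}\int_Ie^{f-f_I}:\ \|f\|_{\BMO(I)}\leq\varepsilon\Big\},
\]
Slavin \cite[Theorem 1.1]{Slavin} gave upper and lower bounds and left the exact value open. Similarly, Slavin and Vasyunin \cite[Section 2]{SV2} proved that $\|f\|_{\BMO_2}\leq2\|f\|_{\BMO}$ and left open whether this is sharp.

Our main result solves these two problems, together with the corresponding problem for every other convex functional. The extremal function turns out to be the same in all cases. Put
\begin{equation}\label{eq:phi}
s_k=\Big(\frac{k}{k+1}\Big)^{k(k+1)},\qquad
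\varphi(s)=\begin{cases}
\dfrac k2\,s^{-1/(k+1)}, & s_{k+1}\leq s<s_k,\quad k\geq1,\\[2mm]
0, & 1/4\leq s\leq 3/4,\\[1mm]
-\varphi(1-s), & 3/4<s<1.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
The function $\varphi$ has mean zero and $\|\varphi\|_{\BMO(0,1)}=1$. If $I$ is a bounded interval, $\|f\|_{\BMO(I)}\leq1$, and $\Phi:\R\to\R$ is convex, then
\begin{equation}\label{eq:main}
\frac1{|I|}\int_I\Phi(f-f_I)\leq\int_0^1\Phi(\varphi).
\end{equation}
The bound remains optimal under the stronger assumption $\|f\|_{\BMO(\R)}\leq1$.
\end{theorem}

In particular, $C(\varepsilon)=\int_0^1\cosh(\varepsilon\varphi)$, and the best constant in $\|f\|_{\BMO_p}\leq C_p\|f\|_{\BMO}$, $1\leq p<\infty$, is $C_p=\|\varphi\|_{L^p(0,1)}$. For instance, $C_2\approx1.681$. No universal extremal function exists for $\BMO_p$ with $p>1$; see Section~7.

The proof is based on the Hardy operator $Hf(x)=x^{-1}\int_0^xf$. For nonincreasing $f$, the mean oscillation on $(0,t)$ is a weighted difference of two values of $Hf$. Caldera \cite{Caldera} recently used this identity to prove a conjecture of Korenovskii \cite{K02}: among nonincreasing functions on $\Rplus=(0,\infty)$, the quotient $\|Hf\|_{\BMO}/\|f\|_{\BMO}$ is minimized by $\chi_{(0,1)}$. Our second theorem shows that this holds for every positive Hausdorff operator
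\begin{equation}\label{eq:T}
Tf(x)=\int_{\Rplus}f(x/b)\,d\nu(b),\qquad \nu\geq0,\quad\int_{\Rplus}\min\{1,b\}\,d\nu(b)<\infty.
\end{equation}
Here and below, locally integrable on $\Rplus$ means integrable on every $(0,t)$.

\begin{theorem}\label{thm:reverse}
Let $f$ be nonincreasing on $\Rplus$, with $f$ and $T|f|$ locally integrable. Then, with the convention $0\cdot\infty=0$,
\[
\|Tf\|_{\BMO(\Rplus)}\geq2\,\|T\chi_{(0,1)}\|_{\BMO(\Rplus)}\,\|f\|_{\BMO(\Rplus)}.
\]
Equality holds for $f=\chi_{(0,a)}$, $a>0$.
\end{theorem}

This is a $\BMO$ counterpart of the $\ell^p$ and $L^p$ lower bounds on monotone cones due to Bennett \cite{Bennett} and Renaud \cite{Renaud}.

In Section~2 we consider the general condition $\Omega(f;J)\leq\omega(f_J)$ and describe the distributions that it allows by linear inequalities. Section~3 constructs the extremal profile. The upper estimate there comes from the iteration of Korenovskii \cite{K90}; optimizing the number of steps is an idea from \cite{Lerner}. The new point is that the lower envelope of all the resulting bounds is itself the primitive of an admissible function. The bounds are therefore attained simultaneously.

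Section~4 contains the main results on an interval. We prove that a universal extremal function exists for every $\omega$ satisfying a growth condition. We identify it for $\BMO$ and for the Gurov--Reshetnyak classes, and compute the Bellman function of the classical seminorm for convex functionals. Section~5 passes to the line, by adapting a construction of Stolyarov and Zatitskiy \cite{SZ}. Theorem~\ref{thm:reverse} is proved in Section~6, and Section~7 lists some open problems.

\section{Preliminaries on mean oscillation}

For $f\in L^1(0,1)$, let $f^\downarrow$ be the nonincreasing function on $(0,1)$ with the same distribution as $f$, signs included. Set
\[
D_f(\lambda)=\int_0^1(f-\lambda)_+,\qquad \check f(x)=-f(1-x).
\]
If $f$ has mean zero, then
\begin{equation}\label{eq:flip}
D_{\check f}(-\lambda)=D_f(\lambda)+\lambda.
\end{equation}
For $f,g\in L^1(0,1)$ of mean zero, we write $f\prec g$ if $\int_0^1\Phi(f)\leq\int_0^1\Phi(g)$ for every convex $\Phi:\R\to\R$. By the Hardy--Littlewood--P\'olya theorem (see \cite{Chong}),
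\begin{equation}\label{eq:HLP}
f\prec g\iff D_f\leq D_g\ \text{on }\R\iff Hf^\downarrow\leq Hg^\downarrow\ \text{on }(0,1].
\end{equation}

\begin{definition}
Given $\omega:\R\to[0,\infty)$, let $\B_\omega$ be the set of $f\in L^1(0,1)$ of mean zero such that $\Omega(f;J)\leq\omega(f_J)$ for every interval $J\subset(0,1)$.
\end{definition}

Thus $\B_1$ is the unit ball of $\BMO(0,1)$. If $\check\omega(m)=\omega(-m)$, then $f\in\B_\omega$ if and only if $\check f\in\B_{\check\omega}$. Our first lemma is the identity mentioned in the introduction (see \cite[Section 2]{Caldera}), in variational form.

\begin{lemma}\label{lem:osc}
If $g$ is nonincreasing and integrable on $(0,t)$, then
\[
\Omega(g;(0,t))=\max_{0<s\leq t}\frac{2s}{t}\big(Hg(s)-Hg(t)\big).
\]
The maximum is attained at any $s$ such that $g\geq Hg(t)$ on $(0,s)$ and $g\leq Hg(t)$ on $(s,t)$. Moreover, if $g_1$ and $g-g_1$ are nonincreasing and integrable on an interval $J$, then $\Omega(g_1;J)\leq\Omega(g;J)$.
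\end{lemma}

\begin{proof}
With $m=Hg(t)$, we have $t\,\Omega(g;(0,t))=2\int_0^t(g-m)_+$ and $s(Hg(s)-m)=\int_0^s(g-m)$. This gives the first two assertions. For the last one, translate $J$ to $(0,t)$ and use that $H(g-g_1)$ is nonincreasing.
\end{proof}

For monotone functions it is enough to test the intervals that reach an endpoint. The argument is due to Klemes \cite{Klemes}.

\begin{lemma}\label{lem:ends}
Let $g\in L^1(0,1)$ be nonincreasing with mean zero. If
\[
\Omega(g;(0,t))\leq\omega(Hg(t)),\qquad \Omega(\check g;(0,t))\leq\check\omega(H\check g(t)),\qquad 0<t\leq1,
\]
then $g\in\B_\omega$.
\end{lemma}

\begin{proof}
Let $J=(a,b)$ and $m=g_J$. By symmetry we may assume $m\geq0$. Since $Hg(b)\geq m\geq Hg(1)$, there is $t\in[b,1]$ with $Hg(t)=m$. Choose $c\in(a,b)$ with $g\geq m$ on $(0,c)$ and $g\leq m$ on $(c,1)$, and put
\[
P=\int_a^c(g-m)=\int_c^b(m-g),\qquad P'=\int_0^c(g-m)=\int_c^t(m-g).
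\]
Monotonicity gives $cP\leq(c-a)P'$ and $(t-c)P\leq(b-c)P'$. Adding these inequalities,
\[
\Omega(g;J)=\frac{2P}{b-a}\leq\frac{2P'}{t}=\Omega(g;(0,t))\leq\omega(m).\qedhere
\]
\end{proof}

We also need the following form of Riesz's rising sun lemma.

\begin{lemma}[\cite{Klemes}]\label{lem:sun}
Let $f\in L^1(I)$ and $m\geq f_I$. There is an at most countable family of disjoint intervals $J_i\subset I$ such that $f_{J_i}=m$ for all $i$, and $f\leq m$ almost everywhere outside their union.
\end{lemma}

We can now describe the distributions of the functions in $\B_\omega$. For $\omega=1$, the last assertion below is the theorem of Klemes.

\begin{proposition}\label{prop:linear}
Every $f\in\B_\omega$ satisfies, for all $m\geq0$ and $\lambda<m$,
\begin{equation}\label{eq:linear}
2(m-\lambda)D_f(m)\leq\omega(m)D_f(\lambda),\qquad
2(m-\lambda)D_{\check f}(m)\leq\check\omega(m)D_{\check f}(\lambda).
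\end{equation}
Conversely, a nonincreasing $f\in L^1(0,1)$ of mean zero that satisfies \eqref{eq:linear} belongs to $\B_\omega$. In particular, $f\in\B_\omega$ implies $f^\downarrow\in\B_\omega$.
\end{proposition}

\begin{proof}
Let $f\in\B_\omega$. The intervals of Lemma~\ref{lem:sun} satisfy
\[
2D_f(m)=\sum_i|J_i|\,\Omega(f;J_i)\leq\omega(m)\sum_i|J_i|
\]
and
\[
(m-\lambda)\sum_i|J_i|=\sum_i\int_{J_i}(f-\lambda)\leq D_f(\lambda).
\]
This proves the first inequality. The second follows by applying it to $\check f$.

For the converse, let $0<t<1$, $m=Hf(t)\geq0$ and $\lambda=f(t)$. If $\lambda=m$, then $f$ is constant on $(0,t)$. Otherwise $D_f(\lambda)=t(m-\lambda)$ and $2D_f(m)=t\,\Omega(f;(0,t))$, so \eqref{eq:linear} gives $\Omega(f;(0,t))\leq\omega(m)$. For $t=1$, take $m=0$, divide by $|\lambda|$, and let $\lambda\to-\infty$. The same reasoning applies to $\check f$, and Lemma~\ref{lem:ends} finishes the proof.
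\end{proof}

\section{The extremal profile}

We treat together the functions
\[
\omega_\delta(m)=(1+2\delta m)_+,\qquad -1<\delta<1,
\]
for which $\check\omega_\delta=\omega_{-\delta}$. Theorem~\ref{thm:main} needs only $\delta=0$; the other values correspond to the Gurov--Reshetnyak classes. By Lemma~\ref{lem:osc}, a nonincreasing $g$ satisfies $\Omega(g;(0,t))\leq\omega_\delta(Hg(t))$ for all $t\leq1$ exactly when $u=Hg$ satisfies
\begin{equation}\label{eq:two-point}
u(s)\leq u(t)+\frac{t}{2s}\,\omega_\delta(u(t)),\qquad 0<s\leq t\leq1.
\end{equation}
For $0<s\leq1$ and integers $k\geq1$, define
\[
A_{\delta,k}(s)=\frac{(s^{1/k}+\delta)_+^k-s}{2\delta}\quad(\delta\neq0),\qquad A_{0,k}(s)=\frac k2\,s^{1-1/k},
\]
and put
\[
A_\delta(s)=\inf_{k\geq1}A_{\delta,k}(s),\qquad U_\delta(s)=\frac{A_\delta(s)}{s},\qquad a_\delta=\frac{(1-\delta)^2}{4}.
\]

\begin{lemma}\label{lem:profile}
For $-1<\delta<1$, the following hold.
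\begin{enumerate}[(i)]
\item $A_\delta$ is concave and $A_\delta(0^+)=0$.
\item $A_\delta=1/2$ on $[a_\delta,1]$, and $A_\delta'\geq1/(1-\delta)$ almost everywhere on $(0,a_\delta)$.
\item If $u$ satisfies \eqref{eq:two-point} and $u(1)=0$, then $u\leq U_\delta$.
\item $U_\delta$ satisfies \eqref{eq:two-point}.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x,y\geq0$, set $h(x)=e^x/2$ and $E(y)=y$ if $\delta=0$. Otherwise set
\[
h(x)=\frac{\log(1+\delta e^x)}{2\delta},\qquad E(y)=\frac{e^{2\delta y}-1}{2\delta}.
\]
When $\delta<0$, we put $h(x)=\infty$ if $1+\delta e^x\leq0$, and $E(\infty)=1/(2|\delta|)$. The function $E$ is strictly increasing. The function $h$ is positive, nondecreasing and finite near $0$. It is convex, since $h''(x)=\frac12e^x(1+\delta e^x)^{-2}$ where it is finite. Direct substitution gives
\[
A_{\delta,k}(s)=s\,E\big(kh(L/k)\big),\qquad L=\log(1/s),
\]
and, for finite $y$,
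\begin{equation}\label{eq:step}
E(y+h(x))\leq E(y)+\frac{e^x}{2}\,\omega_\delta(E(y)),\qquad\text{with equality if }h(x)<\infty.
\end{equation}
Since $kh(L/k)\geq kh(0)$, the minimum $d(L)=\min_kkh(L/k)$ exists. It is finite, and $U_\delta(s)=E(d(L))$.

$(i)$ The function $A_{\delta,1}$ is clearly concave. For $k\geq2$ and $\delta\neq0$,
\[
A_{\delta,k}'(s)=\frac{(1+\delta s^{-1/k})_+^{k-1}-1}{2\delta}
\]
is nonincreasing, and so is $A_{0,k}'$. Hence $A_\delta$ is an infimum of nonnegative concave functions. Moreover, $A_{\delta,k}(0^+)=\frac12(\delta_+)^{k-1}$ for $k\geq2$, and this tends to $0$.

$(ii)$ On $[a_\delta,1]$, and slightly to the left of $a_\delta$, we have $A_{\delta,1}(s)=1/2$ and $A_{\delta,2}(s)=\sqrt s+\delta/2$. For $s\geq a_\delta$ it follows that $h(L)\leq2h(L/2)$. The sequence $kh(L/k)$ is convex in $k$, because $h$ is convex. Its minimum is therefore its first term, and $A_\delta(s)=1/2$. Since $A_\delta\leq A_{\delta,2}$ with equality at $a_\delta$, the left derivative of $A_\delta$ at $a_\delta$ is at least $A_{\delta,2}'(a_\delta)=1/(1-\delta)$. Concavity gives the claim.

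$(iii)$ Choose $k$ with $d(L)=kh(x)$, where $x=L/k$. Then $1+\delta e^x>0$, so the map $m\mapsto m+\frac12e^x\omega_\delta(m)$ is increasing. By \eqref{eq:two-point}, the equality in \eqref{eq:step}, and induction on $j$,
\[
u(e^{-jx})\leq E(jh(x)),\qquad j=0,1,\dots,k.
\]
The case $j=k$ is $u(s)\leq U_\delta(s)$.

$(iv)$ Now let $L=\log(1/t)$ and $x=\log(t/s)$, and choose $k$ with $d(L)=kh(L/k)$. By convexity,
\[
d(L+x)\leq(k+1)\,h\Big(\frac{L+x}{k+1}\Big)\leq kh(L/k)+h(x)=d(L)+h(x).
\]
Apply $E$ and use \eqref{eq:step} with $y=d(L)$.
\end{proof}

We place one profile at each end of the interval, and define
\[
\varphi_\delta(s)=A_\delta'(s)-A_{-\delta}'(1-s),\qquad 0<s<1.
\]
The two terms have disjoint supports, since $a_\delta+a_{-\delta}=(1+\delta^2)/2<1$. Thus $\varphi_\delta$ is nonincreasing with mean zero, $\check\varphi_\delta=\varphi_{-\delta}$, and
\begin{equation}\label{eq:primitive}
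F(t):=\int_0^t\varphi_\delta=\min\{A_\delta(t),A_{-\delta}(1-t)\}.
\end{equation}
The inequality $A_{0,k}(s)\leq A_{0,k+1}(s)$ is equivalent to $s\geq s_k$, and $s_k$ decreases to $0$. Hence $A_0=A_{0,k+1}$ on $[s_{k+1},s_k]$, and $\varphi_0$ agrees almost everywhere with the function $\varphi$ in \eqref{eq:phi}. It remains to check the intervals that meet both profiles.

\begin{lemma}\label{lem:glue}
For $-1<\delta<1$, the function $\varphi_\delta$ belongs to $\B_{\omega_\delta}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ends} and the symmetry $\delta\leftrightarrow-\delta$, it is enough to consider the intervals $(0,t)$. Write $a=a_\delta$ and $b=a_{-\delta}$, so that $b-a=\delta$. On $(0,1-b]$ we have $H\varphi_\delta=U_\delta$. The case $t\leq1-b$ therefore follows from Lemma~\ref{lem:profile}$(iv)$.

Let $t>1-b$ and $m=F(t)/t$. Since $F\leq1/2$ and $1-b=(1-\delta)(3+\delta)/4\geq(1-\delta)/2$, we have $0\leq m\leq1/(1-\delta)$. By Lemma~\ref{lem:profile}$(ii)$, $\varphi_\delta\geq m$ on $(0,a)$ and $\varphi_\delta\leq m$ on $(a,t)$. Lemma~\ref{lem:osc} then gives
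\[
t\,\Omega(\varphi_\delta;(0,t))=1-2am\leq1-2aF(t).
\]
The function $F$ is concave, with $F(1-b)=1/2$ and $F(1)=0$, so $1-t\leq2bF(t)$. Consequently,
\[
t\,\Omega(\varphi_\delta;(0,t))\leq t+2(b-a)F(t)=t(1+2\delta m).\qedhere
\]
\end{proof}

\section{The main results}

We first explain why a universal extremal function should exist: the inequalities \eqref{eq:linear} are stable under suprema.

\begin{theorem}\label{thm:general}
If $\limsup_{|m|\to\infty}\omega(m)/|m|<2$, then there is a nonincreasing $g\in\B_\omega$, unique up to null sets, such that $f\prec g$ for every $f\in\B_\omega$.
\end{theorem}

\begin{proof}
Let $D=\sup D_f$ and $\check D=\sup D_{\check f}$, the suprema being over $f\in\B_\omega$. Each $D_f$ is convex, nonincreasing and $1$-Lipschitz, with $D_f(0)\leq\omega(0)/2$. Hence $D$ and $\check D$ are finite and have the same properties. They also inherit \eqref{eq:flip} and \eqref{eq:linear}.

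Letting $m\to\infty$ in \eqref{eq:linear} gives $D(\infty)\leq qD(\lambda)$ for all $\lambda$, with a fixed $q<1$. So $D(\infty)=0$. Likewise $\check D(\infty)=0$, which means that $D(\lambda)+\lambda\to0$ as $\lambda\to-\infty$. The right derivative of $-D$ therefore decreases from $1$ to $0$, and it equals $|\{g>\lambda\}|$ for some nonincreasing $g$ on $(0,1)$. Then $D_g=D$. Since $\int_0^1\max\{g,\lambda\}=D(\lambda)+\lambda$, the function $g$ is integrable with mean zero, and $D_{\check g}=\check D$ by \eqref{eq:flip}. Proposition~\ref{prop:linear} shows that $g\in\B_\omega$. Maximality and uniqueness follow from \eqref{eq:HLP}.
\end{proof}

For $\omega=\omega_\delta$, the results of Section~3 identify this function.

\begin{theorem}\label{thm:explicit}
Let $-1<\delta<1$. Then $\varphi_\delta\in\B_{\omega_\delta}$, and $f\prec\varphi_\delta$ for every $f\in\B_{\omega_\delta}$.
\end{theorem}

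\begin{proof}
The first assertion is Lemma~\ref{lem:glue}. For the second, Proposition~\ref{prop:linear} allows us to assume that $f$ is nonincreasing. Applying Lemma~\ref{lem:profile}$(iii)$ to $Hf$ and to $H\check f$, we obtain
\[
\int_0^tf\leq A_\delta(t),\qquad \int_0^tf=\int_0^{1-t}\check f\leq A_{-\delta}(1-t).
\]
By \eqref{eq:primitive} and \eqref{eq:HLP}, $f\prec\varphi_\delta$.
\end{proof}

Since $\Omega(\varphi;(0,1))=2A_0(1)=1$, the case $\delta=0$ and an affine change of variable prove Theorem~\ref{thm:main}, apart from its last sentence. That sentence is Theorem~\ref{thm:line} below.

\begin{corollary}\label{cor:constants}
For $1\leq p<\infty$, the best constant in $\|f\|_{\BMO_p(I)}\leq C_p\|f\|_{\BMO(I)}$ is
\[
C_p=\Bigg(2\sum_{k=1}^\infty\Big(\frac k2\Big)^p\int_{s_{k+1}}^{s_k}s^{-p/(k+1)}\,ds\Bigg)^{1/p}.
\]
The best constant in the integral John--Nirenberg inequality is
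\[
C(\varepsilon)=\frac12+2\sum_{k=1}^\infty\int_{s_{k+1}}^{s_k}\cosh\Big(\frac{\varepsilon k}{2}\,s^{-1/(k+1)}\Big)\,ds.
\]
\end{corollary}

\begin{proof}
Apply \eqref{eq:main} with $\Phi(x)=|x|^p$ on each subinterval of $I$, and with $\Phi(x)=e^{\varepsilon x}$. The functions $\varphi$ and $\varepsilon\varphi$ give equality.
\end{proof}

We have $s_k\sim e^{-k-1/2}$, and $\varphi=ek/2+O(1)$ on $(s_{k+1},s_k)$. Thus $C(\varepsilon)$ is finite exactly when $\varepsilon<2/e$, in agreement with \cite{K90}.

We next prescribe the oscillation on the whole interval as well. For exponential $\Phi$, the resulting extremal problem is the case $p=1$ of the Bellman function formulated in \cite[Section 1.3]{Slavin}.

\begin{theorem}\label{thm:bellman}
For $0\leq\theta\leq1$ and every convex $\Phi:\R\to\R$,
\[
\max\Big\{\int_0^1\Phi(f):\ f\in\B_1,\ \int_0^1|f|=\theta\Big\}=(1-\theta)\Phi(0)+\theta\int_0^1\Phi(\varphi).
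\]
\end{theorem}

\begin{proof}
We may assume $\theta>0$. Let $\psi(s)=\varphi(s/\theta)$ on $(0,\theta/4)$ and $\psi=0$ on $[\theta/4,1/2]$, and extend $\psi$ so that $\check\psi=\psi$. Then $\int_0^1|\psi|=\theta$, and $\int_0^1\Phi(\psi)$ is the asserted value. Moreover, $D_\psi\geq\theta D_\varphi$, with equality on $[0,\infty)$. So $\psi$ inherits \eqref{eq:linear} from $\varphi$, and $\psi\in\B_1$.

Let $f\in\B_1$ be nonincreasing with $\int_0^1|f|=\theta$. Then $\int_0^sf\leq\theta/2$ for all $s$. For $s\leq\theta$ and $k\geq1$, put $r=(\theta/s)^{1/k}$. We have $Hf(\theta/r)\leq r/2$, and \eqref{eq:two-point} gives
\[
Hf(\theta r^{-j-1})\leq Hf(\theta r^{-j})+\frac r2,\qquad j\geq1.
\]
Hence $Hf(s)\leq kr/2$. Minimizing over $k$ yields $\int_0^sf\leq\theta A_0(s/\theta)$. The same bounds hold for $\check f$, and therefore $f\prec\psi$.
\end{proof}

The distribution function is not a convex functional, but its maximum can also be read from the profile. The upper bound below appears in the proof in \cite{Lerner}. We show that it is attained at every level.

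\begin{corollary}
For every $\lambda\geq1$,
\[
\max_{f\in\B_1}\big|\{|f|\geq\lambda\}\big|=2\min_{k\geq1}\Big(\frac{k}{2\lambda}\Big)^k.
\]
\end{corollary}

\begin{proof}
Let $s=\min_k(k/(2\lambda))^k$, so that $s\leq1/2$ and $U_0(s)=\lambda$. If $\sigma=|\{f\geq\lambda\}|>0$, then $\lambda\leq Hf^\downarrow(\sigma)\leq U_0(\sigma)$, and hence $\sigma\leq s$. The same holds for $-f$.

For equality, let $\psi$ be equal to $\lambda$ on $(0,s)$, to $-\lambda$ on $(1-s,1)$, and to $\varphi$ in between. Put $a=b=\max\{s,1/4\}$. On $(0,1-b]$, the function $H\psi=\min\{U_0,\lambda\}$ satisfies \eqref{eq:two-point}. Also $\psi\geq1$ on $(0,a)$, its primitive equals $1/2$ on $[a,1-b]$, and $1-b\geq1/2$. The proof of Lemma~\ref{lem:glue} now applies and gives $\psi\in\B_1$.
\end{proof}

A weight $w$ on $I$ satisfies the Gurov--Reshetnyak condition with parameter $0<\varepsilon<2$ if $\Omega(w;J)\leq\varepsilon w_J$ for all $J\subset I$. The union of these classes is $A_\infty$ \cite{KLS02}. Korenovskii \cite{K90,K03} found their critical exponents of integrability. The next corollary gives the best constants in the corresponding reverse H\"older and Muckenhoupt inequalities.

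\begin{corollary}
Let $0<\varepsilon<2$ and $W=1+\varepsilon\varphi_{\varepsilon/2}$. Then $W$ is a positive weight of mean one that satisfies the Gurov--Reshetnyak condition with parameter $\varepsilon$. Every nonzero weight $w$ on $I$ with this property satisfies
\[
\frac1{|I|}\int_Iw^q\leq(w_I)^q\int_0^1W^q,\qquad q>1\ \text{ or }\ q<0.
\]
\end{corollary}

\begin{proof}
Put $\delta=\varepsilon/2$ and assume $I=(0,1)$. By concavity, $A_{-\delta}'\leq U_{-\delta}<1/\varepsilon$, so $W>0$. The condition on $w$ is equivalent to $(w/w_I-1)/\varepsilon\in\B_{\omega_\delta}$. Now use Theorem~\ref{thm:explicit}. For $q<0$, approximate $x^q$ from below on $[0,\infty)$ by an increasing sequence of finite convex functions on $\R$.
\end{proof}

Lemma~\ref{lem:sun} also holds for rectangles in $\R^n$ \cite{KLS05}, and it was our only tool for non-monotone functions. The sharp estimates of this section therefore hold in every dimension, with the same constants, if oscillations are taken over rectangles with sides parallel to the axes. The extremal functions depend on one variable.

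\section{From the interval to the line}

Extending $\varphi$ by zero does not give a function in $\BMO(\R)$. We instead redistribute its values by an iterated homogenization, following the idea of \cite{SZ}.

\begin{theorem}\label{thm:line}
There are functions $f_N$ of mean zero, vanishing outside $(0,1)$, with $\|f_N\|_{\BMO(\R)}\leq1$ and
\[
\lim_{N\to\infty}\int_0^1\Phi(f_N)=\int_0^1\Phi(\varphi)\qquad\text{for every convex }\Phi:\R\to\R.
\]
\end{theorem}

\begin{proof}
For a probability measure $\rho$ with mean $\bar\rho$, put $\Omega(\rho)=\int|y-\bar\rho|\,d\rho(y)$. Write $[c]$ for the unit mass at $c$. Fix an integer $N\geq2$ and let $\eta=N^{-2}$. Call two probability measures on $[-N,N]$ \emph{close} if their difference has total variation norm at most $2\eta$. Their values of $\Omega$ then differ by at most $6\eta N=6/N$.

First we discretize. Let $g=\min\{N,\lfloor N\varphi\rfloor/N\}$ on $(0,1/2]$, extended so that $\check g=g$. By Lemma~\ref{lem:osc}, truncating $\varphi$ at $\pm N$ does not increase its seminorm. Hence $\|g\|_{\BMO(0,1)}\leq1+2/N$. Let $0=c_0<c_1<\dots<c_n$ be the nonnegative values taken by $g$ on sets of positive measure. Note that $c_1\geq1$ and $\{g>0\}=(0,1/4)$. For $1\leq j\leq n$, let $\nu_j$ be the normalized distribution of $g$ on $\{g\geq c_j\}$. We claim that
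\begin{equation}\label{eq:mixture}
\Omega\big(\alpha\nu_{j+1}+(1-\alpha)[c_j]\big)\leq1+2/N,\qquad 0\leq\alpha\leq1,\quad 0\leq j<n.
\end{equation}
Indeed, let $\rho$ be this measure, with $\alpha>0$, and let $m=\bar\rho$. For $\lambda\geq c_j$, the integral $\int(y-\lambda)_+\,d\rho(y)$ is a fixed multiple of $D_g(\lambda)$, and it equals $m-c_j$ at $\lambda=c_j$. Thus $\Omega(\rho)=2(m-c_j)D_g(m)/D_g(c_j)$, and \eqref{eq:mixture} follows from Proposition~\ref{prop:linear}.

Next we construct functions $h_n,\dots,h_1$ on $(0,1)$ such that $h_j$ has distribution $\nu_j$ and:
\begin{enumerate}[(a)]
\item its normalized distribution on every interval $(0,x)$ or $(x,1)$ is close to $\nu_j$;
\item $\|h_j\|_{\BMO(0,1)}\leq1+8/N$.
\end{enumerate}
Partition $(0,1)$ into countably many intervals $K$ with $|K|\leq\eta\operatorname{dist}(K,\{0,1\})$. Let $h_n=c_n$. Given $h_{j+1}$, write $\nu_j=\alpha\nu_{j+1}+(1-\alpha)[c_j]$. In each $K$, let $h_j$ be a rescaled copy of $h_{j+1}$ on a subinterval of length $\alpha|K|$, and let $h_j=c_j$ on the rest.

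The function $h_j$ has normalized distribution $\nu_j$ on each $K$. An interval $(0,x)$ or $(x,1)$ is a union of whole intervals $K$ and one piece of relative length at most $\eta$. This gives (a). For (b), an interval $J$ contained in one copy of $h_{j+1}$ is handled by induction. Any other $J$ meets each copy either in the empty set or in an interval sharing an endpoint with that copy. By (a) for $h_{j+1}$, the normalized distribution of $h_j$ on $J$ is then close to one of the measures in \eqref{eq:mixture}. This proves (b).

Finally, let $f(x)=h_1(4x)$ on $(0,1/4)$, $f(x)=-h_1(4-4x)$ on $(3/4,1)$, and $f=0$ elsewhere on $\R$. If $J$ meets at most one of these two blocks, the preceding argument with $j=0$ gives $\Omega(f;J)\leq1+8/N$. If $J$ meets both, the normalized distribution of $f$ on $J$ is close to
\[
\rho=\frac{a\nu_1+b\check\nu_1+c[0]}{a+b+c},\qquad a,b\leq\frac14,\quad c\geq\frac12,
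\]
where $\check\nu_1$ is the reflection of $\nu_1$. By symmetry assume $a\geq b$. Since $\bar\nu_1\leq2$, we have $0\leq\bar\rho\leq2a/(a+c)<c_1$. Therefore
\[
\Omega(\rho)=\frac{2a(\bar\nu_1-\bar\rho)}{a+b+c}\leq\frac{4a(2b+c)}{(a+b+c)^2}\leq1,
\]
because $(a+b+c)^2-4a(2b+c)=(c-a-b)^2+4b(c-2a)\geq0$.

Hence $f_N=f/(1+8/N)$ has seminorm at most $1$ on $\R$. On $(0,1)$ it has the distribution of $g/(1+8/N)$, which tends to $\varphi$ almost everywhere. After subtracting an affine function we may assume $\Phi\geq0$. Fatou's lemma and \eqref{eq:main} then give the limit.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The constants of Corollary~\ref{cor:constants} are thus also the best ones on $\R$ and on $\Rplus$. We obtain as well the sharp interpolation inequality between $L^1$ and $\BMO$; for the quadratic seminorm, see \cite{SVZ}.

\begin{corollary}
If $1<p<\infty$ and $f\in L^1(\R)\cap\BMO(\R)$, then
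\[
\|f\|_{L^p(\R)}\leq C_p\,\|f\|_{L^1(\R)}^{1/p}\,\|f\|_{\BMO(\R)}^{1-1/p},
\]
and the constant $C_p$ is optimal.
\end{corollary}

\begin{proof}
Let $\|f\|_{\BMO(\R)}=1$ and $g=|f|$. In one dimension, taking absolute values does not increase the seminorm \cite{K90,Kbook}. Theorem~\ref{thm:bellman} with $\Phi(x)=x_+^p$ gives
\[
\int_I(g-g_I)_+^p\leq C_p^p\int_I(g-g_I)_+\leq C_p^p\,\|f\|_{L^1(\R)}.
\]
Let $I$ increase to $\R$ and apply Fatou's lemma. The functions $f_N$ show optimality, since $\|f_N\|_{L^1(\R)}\leq1$ and $\|f_N\|_{L^p(\R)}\to C_p$.
\end{proof}

\section{Reverse inequalities for Hausdorff operators}

In this section $\BMO=\BMO(\Rplus)$. By \cite[Lemma 1]{K02}, a nonincreasing locally integrable $f$ satisfies $\|f\|_{\BMO}=\sup_{t>0}\Omega(f;(0,t))$. We first rewrite this supremum in a multiplicative form. For $g\geq0$ nonincreasing and integrable on $\Rplus$, set
\[
R(g)=\sup_{s>0}\frac{\big(\int_0^sg\big)^2}{s\int_0^\infty g},\qquad R(0)=0.
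\]
We also write $f^{[t]}=(f-f(t))_+$.

\begin{lemma}\label{lem:R}
Let $f$ be nonincreasing and locally integrable on $\Rplus$.
\begin{enumerate}[(i)]
\item If $g\geq0$ is nonincreasing and integrable, and $f-g$ is nonincreasing, then $R(g)\leq2\|f\|_{\BMO}$.
\item $2\|f\|_{\BMO}=\sup_{t>0}R(f^{[t]})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For nonzero $g$ and $s>0$, put $P=\int_0^sg$ and $L=\int_0^\infty g$. For every $t>0$,
\begin{equation}\label{eq:quadratic}
\frac{2P}{t}-\frac{2sL}{t^2}\leq\frac{P^2}{2sL},\qquad\text{with equality at }t=\frac{2sL}{P}\geq2s.
\end{equation}

$(i)$ Take $t=2sL/P$. Since $Hg(t)\leq L/t$, Lemma~\ref{lem:osc} gives
\[
\|f\|_{\BMO}\geq\Omega(g;(0,t))\geq\frac{2s}{t}\Big(\frac Ps-\frac Lt\Big)=\frac{P^2}{2sL}.
\]

$(ii)$ One inequality follows from $(i)$. For the other, let $s\leq t$ and $g=f^{[t]}$, which we may assume to be nonzero. Then $\frac{2s}{t}(Hf(s)-Hf(t))$ equals the left side of \eqref{eq:quadratic}, and so it is at most $R(g)/2$. Take the supremum over $s$ and $t$.
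\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reverse}]
The integral \eqref{eq:T} converges absolutely for almost every $x$, and hence for every $x$ by monotonicity. So $Tf$ is nonincreasing and locally integrable. The same is true of $g(x)=T\chi_{(0,1)}(x)=\nu((x,\infty))$.

Fix $t,\tau>0$ such that $u=f^{[t]}$ and $v=g^{[\tau]}$ are nonzero. If there is no such pair, there is nothing to prove. By Fubini's theorem,
\[
\int_0^\sigma v=\int_{(0,\tau]}\min\{b,\sigma\}\,d\nu(b),\qquad 0<\sigma\leq\infty.
\]
Consider the nonnegative nonincreasing function
\[
h(x)=\int_{(0,\tau]}u(x/b)\,d\nu(b).
\]
Since $f$ and $f-u$ are nonincreasing, so is $Tf-h$. Moreover, $\int_0^\infty h=\int_0^\infty u\int_0^\infty v$. By concavity, $\int_0^{rs}u\geq\min\{1,r\}\int_0^su$ for all $r,s>0$. Thus
\[
\int_0^{s\sigma}h=\int_{(0,\tau]}b\,\Big(\int_0^{s\sigma/b}u\Big)\,d\nu(b)\geq\int_0^su\int_0^\sigma v,\qquad s,\sigma>0.
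\]
It follows that $R(h)\geq R(u)R(v)$, and Lemma~\ref{lem:R}$(i)$ gives
\[
2\|Tf\|_{\BMO}\geq R(f^{[t]})\,R(g^{[\tau]}).
\]
By Lemma~\ref{lem:R}$(ii)$, the supremum of the right side over $t$ and $\tau$ is $4\|f\|_{\BMO}\|g\|_{\BMO}$. The equality statement follows from dilation invariance and $\|\chi_{(0,1)}\|_{\BMO}=1/2$.
\end{proof}

The choice $d\nu=b^{-2}\chi_{(1,\infty)}(b)\,db$ gives $T=H$ and recovers the theorem of \cite{Caldera}. Other choices give the iterates $H^n$, the Ces\`aro means of every positive order, and the Abel means.

\section{Open problems}

\subsection{The spaces \texorpdfstring{$\BMO_p$}{BMO-p}}

Theorem~\ref{thm:main} has no analogue for $p>1$. Suppose that a function $g$ of mean zero in the unit ball of $\BMO_p(0,1)$ satisfied $f\prec g$ for every other such function $f$. Taking $f=\chi_{(0,1/2)}-\chi_{(1/2,1)}$, divided by its seminorm, already settles the case $p\leq2$: that seminorm is $1$, so $\|g\|_{L^1}\geq1\geq\|g\|_{L^p}$ and $|g|=1$. This is impossible, because the ball contains unbounded functions.

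For general $p>1$, let $f$ be a nonincreasing two-valued function of mean zero, with its jump placed so that $\|f\|_{L^p}=\|f\|_{\BMO_p}=1$. Then $f\prec g$ and $\|g\|_{L^p}\leq\|f\|_{L^p}$. Since
\[
\int_0^1|g|^p-\int_0^1|f|^p=p(p-1)\int_\R|\lambda|^{p-2}\big(D_g(\lambda)-D_f(\lambda)\big)\,d\lambda,
\]
we get $D_g=D_f$. So $g$ is again bounded, which is the same contradiction. The following questions therefore need a different approach.

\begin{problem}
For $1<p<2$, find the best constant in $\|f\|_{\BMO_2}\leq C\|f\|_{\BMO_p}$.
\end{problem}

\begin{problem}
For which $p>1$ does $\chi_{(0,1)}$ minimize $\|Tf\|_{\BMO_p}/\|f\|_{\BMO_p}$ among nonincreasing functions, for every operator $T$ of the form \eqref{eq:T}?
\end{problem}

\subsection{Cubes}

Lemma~\ref{lem:sun} fails for cubes in $\R^n$, $n\geq2$, and we have no substitute for Proposition~\ref{prop:linear} in that setting.

\begin{problem}
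Does the unit ball of $\BMO((0,1)^n)$, defined by $L^1$ oscillations over cubes, contain a single function that maximizes every convex functional?
\end{problem}

\end{document}
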